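\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathcal B}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal noise profiles for energy-critical Schr\"odinger
equations with conservative Marcus noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
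We determine the spatial profiles for which the three-dimensional
defocusing energy-critical Schr\"odinger equation with conservative
Marcus noise is globally well posed for every driving L\'evy process.
For data in $H^1$ and locally bounded temporal coefficients, it is
necessary and sufficient that the gradient of the profile be uniformly
locally square integrable. For locally square-integrable coefficients,
it is necessary and sufficient that this gradient multiply $H^1$ into
$L^2$. We also find the exact conditions for data of infinite mass in
$\dot H^1$, and prove scattering in the scale-invariant case.
The profiles may be singular and may grow at infinity, and the noise
needs no moments. The proof rests on a Strichartz estimate for the
random linear flow and on a count of concentration points.
\end{abstract}

\section{Introduction and main results}

The defocusing quintic Schr\"odinger equation on $\R^3$,
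\begin{equation}\label{det}
 i\partial_tw+\Delta w=|w|^4w,
\end{equation}
is critical for the energy norm. Its finite-energy solutions are global
by the theorem of Colliander, Keel, Staffilani, Takaoka and Tao
\cite{CKSTT}, which followed the radial result of Bourgain \cite{Bo}.
We perturb \eqref{det} by a real potential that fluctuates in time:
\begin{equation}\label{snls}
 \mathrm du=i(\Delta u-|u|^4u)\dd t
 -ia(t)\sum_{j=1}^mV_ju(t-)\diamond\mathrm dL_j(t),\qquad u(0)=u_0.
\end{equation}
Here $L$ is an $\R^m$-valued L\'evy process, $a$ is a real deterministic
function, and $V=(V_1,\dots,V_m)$ is a real spatial profile. In the
Marcus interpretation $\diamond$, a jump $z$ of $L$ multiplies $u$ by
$e^{-ia(t)z\cdot V}$. We ask for which profiles \eqref{snls} is globally
well posed in the energy space.

The closest earlier result is due to Liu, Xu, Yang and Zhang
\cite{LXYZ}. They prove global well-posedness in $H^1$ and convergence
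of finite-activity approximations when $V\in W^{1,\infty}$,
$a\in L^2_\loc$, and $L$ is a centered pure-jump process of finite
variance. They also prove scattering when $a\in L^2(0,\infty)$.
Previous work on Marcus noise treated subcritical powers \cite{BHM,BLZ}.
Additive L\'evy noise at the critical power on the torus is studied
in \cite{LX}.

For Gaussian noise, the energy-space theory goes back to de Bouard and
Debussche \cite{dBD}. Zhang \cite{Zh} solved the defocusing critical
problem for smooth asymptotically flat profiles, using the rescaling
method of \cite{BRZ}. The focusing critical problem is considered in
\cite{MR}. For subcritical powers, Sauerbrey and van Winden \cite{SvW}
allow, in dimension three, bounded profiles with gradient in $L^p$ for
some $p\ge3$. Unbounded profiles of quadratic form have been treated
in weighted spaces by an explicit propagator \cite{dBF}.

We give necessary and sufficient conditions. For $H^1$ data and $a=1$,
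the condition is
\begin{equation}\label{uloc}
 \sup_{y\in\R^3}\int_{|x-y|<1}|\nabla V(x)|^2\dd x<\infty.
\end{equation}
Two features of this class rule out the perturbative argument of
\cite{LXYZ}. The profile is unbounded, so $V\nabla u$ need not lie in
$L^2$, and the stochastic convolution with the free group is unavailable.
Moreover, multiplication by $e^{-iz\cdot V}$ need not preserve $H^1$.
The solution stays in $H^1$ because jumps occur at random times, and
at almost every time the solution is better than a general $H^1$ function.

\subsection{The model and the main statements}

Let $X$ be $H^1(\R^3)$ or $\dot H^1(\R^3)\subset L^6(\R^3)$, and set
\[
 H(f)=\tfrac12\|f\|_X^2+\tfrac16\|f\|_6^6 .
\]
We write $E$ for this functional when $X=\dot H^1$. For
$V\in H^1_\loc(\R^3;\R^m)$ consider the following two conditions,
each required for some $b<\infty$ and all $f\in X$:
\begin{align}
 \frac1{|B_1|}\int_{B_1}\|f(\cdot+y)\nabla V\|_2^2\dd y
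   &\le b^2\|f\|_X^2,\tag{U}\label{U}\\
 \|f\nabla V\|_2^2&\le b^2\|f\|_X^2.\tag{M}\label{M}
\end{align}
Condition \eqref{M} is the Sobolev multiplier condition of \cite{MS}.
It implies \eqref{U}, and \eqref{U} implies \eqref{uloc}.
When $X=H^1$, conditions \eqref{U} and \eqref{uloc} are equivalent.

\begin{assumption}\label{ass}
The process $L$ is an arbitrary $\R^m$-valued L\'evy process with
respect to a filtration $(\mathcal F_t)$ satisfying the usual
conditions. One of the following holds:
\[
 \text{(i) $a\in L^\infty_\loc[0,\infty)$ and \eqref{U};}\qquad
 \text{(ii) $a\in L^2_\loc[0,\infty)$ and \eqref{M}.}
\]
\end{assumption}

Put $F(f)=|f|^4f$, $\ell(t)=\int_0^ta\dd L$, $\Theta=V\cdot\ell(t)$,
and, as in \cite{BRZ}, $v=e^{i\Theta}u$. For a given path of $\ell$,
a \emph{solution} on $[0,T]$ is a measurable function with
\[
 \|u\|_{\mathcal X_T}:=\sup_{0\le t\le T}\|u(t)\|_X
      +\|u\|_{L^4(0,T;L^\infty)}<\infty
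\]
such that, for all $t\le T$ and $\varphi\in C_c^\infty(\R^3)$,
\begin{equation}\label{weak}
 \ip{v(t)}\varphi=\ip{u_0}\varphi-i\int_0^t
 \Bigl(\ip{\nabla u}{\nabla(e^{-i\Theta}\varphi)}
       +\ip{F(u)}{e^{-i\Theta}\varphi}\Bigr)\dd s .
\end{equation}
The norm $L^4L^\infty$ is invariant under the critical scaling.
Since $V\in L^6_\loc$, the function
$z\mapsto\ip{v(t)}{e^{iz\cdot V}\varphi}$ is $C^2$. By It\^o's formula,
an adapted solution therefore satisfies the Marcus equation
\begin{equation}\label{ito}
 \begin{split}
 \mathrm du={}&i(\Delta u-F(u))\dd t-iu(t-)V\cdot\mathrm d\ell
 -\frac12\sum_{j,k}V_jV_ku\dd[\ell_j,\ell_k]^c\\
 &+\bigl(e^{-iV\cdot\Delta\ell}-1+iV\cdot\Delta\ell\bigr)u(t-)
 \end{split}
\end{equation}
in distributions, where $\Delta\ell$ is the jump of $\ell$.
Let $L^\eps$ be $L$ minus the compensated sum of its jumps of size at
most $\eps$, with $L^0=L$.

\begin{theorem}\label{thm:global}
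Let Assumption~\ref{ass} hold and let $u_0\in X$. There is a global
adapted solution with c\`adl\`ag paths in $X$. For each path of $\ell$
there is at most one solution, and the mass is conserved when it is
finite. If $\E|L(1)|^2<\infty$, then
\begin{equation}\label{main:energy}
 \E\sup_{0\le t\le T}H(u(t))
 +\E\int_0^Ta^2\|u\nabla V\|_2^2\dd t\le C_TH(u_0).
\end{equation}
Let $0\le\eps_n\to0$ and $u_{0,n}\to u_0$ in $X$, and let $u_n$ be the
solution with noise $L^{\eps_n}$ and datum $u_{0,n}$. Then
$\|u_n-u\|_{\mathcal X_T}\to0$ in probability for every $T$.
\end{theorem}

\begin{remark}
For $X=H^1$, condition \eqref{M} admits all Lipschitz profiles, such as
$V=x_1$, and \eqref{U} admits all periodic $H^1_\loc$ profiles.
For both spaces, $\log|x|$ satisfies \eqref{M} by Hardy's inequality,
while $|x|^{-\beta}$ with $0<\beta<1/2$ satisfies \eqref{U} but not
\eqref{M}.

The hypotheses of \cite[Theorem~1.1]{LXYZ} are a special case of (ii),
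and the two solutions then coincide. Indeed, the finite-activity
solutions of \cite{LXYZ} lie in $L^2W^{1,6}$ by the endpoint Strichartz
estimate, hence in $L^4L^\infty$, and they satisfy \eqref{weak}.
Both theorems identify the solution as their limit.
\end{remark}

\begin{theorem}\label{thm:necessary}
\textup{(a)} Let $V:\R^3\to\R^m$ be measurable. Take $a=1$, and let $L$
be a compound Poisson process with standard Gaussian jumps. Unless
$V\in H^1_\loc$ and \eqref{U} holds, there is $u_0\in X$ for which the
first jump takes the solution out of $X$ with positive probability.

\textup{(b)} Suppose that $V\in H^1_\loc$ and that \eqref{M} fails.
There are $u_0\in X$, $a\in L^2(0,\infty)$ and a Brownian motion $L$
such that, almost surely, no solution exists on any interval $[0,T]$
with $T>0$.
\end{theorem}

\begin{remark}
Thus \eqref{snls} is globally well posed in $X$ for all L\'evy processes
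and all $a\in L^\infty_\loc$ if and only if \eqref{U} holds. With
$L^2_\loc$ in place of $L^\infty_\loc$, the exact condition is
\eqref{M}. We do not claim that these conditions are necessary for
each individual driving process.
\end{remark}

Write $S(t)=e^{it\Delta}$, and let $U(t)$ be the isometric flow on $L^2$
of \eqref{snls} without the quintic term. It is constructed in
Section~\ref{sec:limit}.

\begin{theorem}\label{thm:scatter}
Let $X=\dot H^1$ and assume \eqref{M}. Suppose that $L$ is centered with
finite variance and that $a\in L^2(0,\infty)$. Then
$\E\sup_{t\ge0}E(u(t))<\infty$. Almost surely,
$u\in L^4(0,\infty;L^\infty)$ and
$\|\nabla u(t)-U(t)Y_+\|_2\to0$ for some $Y_+\in L^2$.
If $V$ is also bounded, then almost surely
$\|u(t)-S(t)u_+\|_{\dot H^1}\to0$ for some $u_+\in\dot H^1$.
\end{theorem}

This last statement allows infinite mass. It complements the scattering
theorem of \cite{LXYZ} without containing it.

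\subsection{Proof strategy and notation}

We prove estimates for smooth profiles, with constants depending on $V$
only through $b$, and then pass to the limit. The gradient is conjugated
by the full random flow $U$. The noise in $U^*\nabla u$ then involves
only $u\nabla V$, and has no It\^o correction.

To obtain dispersion for $U$, we follow Gaussian wave packets by means
of their lowering operator, a device from semiclassical analysis
\cite{Ha}. In case (i) the profile is smoothed at a scale that grows
with the age of the packet. A $TT^*$ argument with adapted test
functions, run separately at each amplitude, gives a Strichartz estimate
with time exponent below four. It extends to semimartingales by the
step-function decomposition behind the embedding $V^p\subset U^q$ of
Koch and Tataru \cite{KT}.

In case (i) the energy input is controlled by a superposition of
localized Morawetz estimates of Lin--Strauss type \cite{LS}. Lafontaine
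and Shakarov \cite{LaS} absorb an energy source by a Morawetz identity
in a deterministic damped equation.

Finally, a large critical norm forces many concentration points, or
bubbles, in the sense of \cite{Bo}. As in \cite{IPS}, each bubble is
described by a solution of \eqref{det}. We show that it leaves a
component of definite size in $U^*\nabla u$. These components are almost
orthogonal, which bounds their number.

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$,
$\ip fg=\int f\cdot\overline g$, and
$\|g\|_{p,\ul}=\sup_y\|g\|_{L^p(B(y,1))}$. The ball $B(0,R)$ is $B_R$,
and $F'$ is the real derivative of $F$. Dyadic numbers are integer
powers of two. Fix a smooth radial $\chi$ with values in $[0,1]$, equal
to one on $B_1$ and supported in $B_2$. Set
\[
 \chi_{r,y}(x)=\chi\Bigl(\frac{x-y}r\Bigr),\qquad
 \phi_h=\frac{\chi_{h,0}}{\|\chi_{h,0}\|_1},\qquad
 \gamma_{r,y}(x)=(\pi r^2)^{-3/4}e^{-|x-y|^2/(2r^2)}.
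\]
By Jensen's inequality, $V*\phi_h$ inherits \eqref{U} or \eqref{M} with
the same $b$. Either condition for $\dot H^1$ implies it for $H^1$.

\section{Deterministic and stochastic estimates}\label{sec:estimates}

Until the end of Section~\ref{sec:limit} we fix $T$, assume
$\E|L(1)|^2\le Q$, and put $\alpha=1+a^2$. Constants $C$ depend only on
$m,T,Q,b$ and on a bound for $\|a\|_{L^\infty(0,T)}$ in case (i), or for
$\|a\|_{L^2(0,T)}$ in case (ii). We call these the \emph{parameters}.
The process $L$ is a linear drift plus a square-integrable martingale.
For predictable Hilbert-valued $G$, the Doob and Lenglart inequalities
thus give
\begin{equation}\label{bdg}
 \E\sup_{t\le T}\Bigl\|\int_0^tG\cdot\mathrm d\ell\Bigr\|^p
 \le C_TQ^{p/2}\,\E\Bigl(\int_0^T\|G\|^2\alpha\dd t\Bigr)^{p/2},
 \qquad p=1,2.
\end{equation}
The H\"older and Sobolev inequalities give
\begin{equation}\label{quintic}
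 \|\nabla F(f)\|_2\le5\|f\|_\infty^4\|\nabla f\|_2,\quad
 \|\nabla F(f)\|_{6/5}\le C\|f\|_\infty^2\|\nabla f\|_2^3,\quad
 \|f\|_{10}^{10}\le\|f\|_\infty^4\|f\|_6^6.
\end{equation}

\begin{lemma}[\cite{CKSTT}]\label{lem:ckstt}
If $w_0\in\dot H^1$ and $E(w_0)\le K$, then \eqref{det} has a solution
$w\in C(\R;\dot H^1)$ with $w(0)=w_0$ and constant energy, and
$\|w\|_{L^{10}(\R\times\R^3)}+\|w\|_{L^4(\R;L^\infty)}\le C(K)$.
\end{lemma}

This is Theorem~1.1 of \cite{CKSTT} together with the Strichartz bounds
in Section~3 of that paper. Those bounds include $\nabla w\in L^2L^6$,
and $\|w\|_\infty^2\le C\|w\|_6\|\nabla w\|_6$.

\begin{lemma}\label{lem:diff}
Let $u_1,u_2$ be solutions with possibly different $H^1_\loc$ profiles
and signals, and with phases $\Theta_1,\Theta_2$. Suppose
$\|\nabla u_j\|_{L^\infty L^2}+\|u_j\|_{L^4L^\infty}\le K$.
For $\xi\in C_c^\infty(\R^3;[0,1])$,
\begin{gather}
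 \sup_t\|\xi(v_1-v_2)\|_2^2\le C_{K,T}\Bigl(
 \|\xi(u_1-u_2)(0)\|_2^2+\|\nabla\xi\|_\infty^2
 +\sup_t\|\xi\nabla(\Theta_1-\Theta_2)\|_2\Bigr),\label{diff}\\
 \Bigl|\frac{\mathrm d}{\mathrm dt}\|\xi u_1\|_2\Bigr|
 \le2\|\nabla\xi\|_\infty\|\nabla u_1\|_2.\label{localmass}
\end{gather}
The same holds for the linear equation. In particular, solutions are
unique and conserve finite mass.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the completion of $C_c^\infty$ for the Hilbert norm
controlling $f$ in $H^1$ and its products with the two profile gradients
in $L^2$. By mollification, $\mathcal H$ contains every bounded
compactly supported $H^1$ function. Hence $\xi v_j\in L^2(0,T;\mathcal H)$,
and \eqref{weak} gives $\partial_t(\xi v_j)\in L^2(0,T;\mathcal H^*)$.
Put $\nabla_j=\nabla-i\nabla\Theta_j$,
$p_j=\nabla_jv_j=e^{i\Theta_j}\nabla u_j$ and $f=v_1-v_2$.
The Lions--Magenes lemma gives
\[
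 \frac12\frac{\mathrm d}{\mathrm dt}\|\xi f\|_2^2
 =\operatorname{Im}\bigl(\ip{p_1}{\nabla_1(\xi^2f)}
 -\ip{p_2}{\nabla_2(\xi^2f)}+\ip{F(v_1)-F(v_2)}{\xi^2f}\bigr).
\]
With $A=\nabla(\Theta_1-\Theta_2)$ we have
$\nabla_1f=p_1-p_2+iAv_2$ and $\nabla_2f=p_1-p_2+iAv_1$.
The term $\|\xi(p_1-p_2)\|_2^2$ is real. The right-hand side is
therefore at most, in absolute value,
\[
 2\|\nabla\xi\|_\infty\|p_1-p_2\|_2\|\xi f\|_2
 +K\|\xi A\|_2\sum_j\|u_j\|_\infty+C\|\xi f\|_2^2\sum_j\|u_j\|_\infty^4.
\]
Gronwall's inequality proves \eqref{diff}. If $u_2=0$ and
$\Theta_2=\Theta_1$, only the first term occurs, which proves
\eqref{localmass}. For the last assertions take $\xi=\chi_{R,0}$ and
let $R\to\infty$.
\end{proof}

We call a problem \emph{regular} if $u_0$ is a Schwartz function and all
derivatives of $V$ of positive order are bounded. In the rest of this
section and in Section~\ref{sec:energy} the problem is regular.
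Equation \eqref{weak} then reads
\[
 i\partial_tv+(\nabla-i\nabla\Theta)^2v=F(v).
\]
The linear operator is symmetric. Its commutator with $\partial^\beta$
has order $|\beta|$, and its commutator with $x$ has order one. For each
path the energy method gives a unitary propagator $P(t)$ which, like its
inverse, preserves every $H^k$ and the Schwartz class. We have
$U(t)=e^{-i\Theta(t)}P(t)$, and we put $U(t,s)=U(t)U(s)^*$.
Since $\|F(v)\|_{H^k}\le C_k\|v\|_\infty^4\|v\|_{H^k}$, Picard iteration
gives an adapted solution in $\bigcap_kH^k$ up to a stopping time
$\tau^*$, and $\int_0^{\tau^*}\|u\|_\infty^4\dd t=\infty$ if
$\tau^*<\infty$.

We apply It\^o's formula to expressions $\Phi(t,\ell(t))$, where
$\Phi(t,z)$ is built from $v(t)$ and $P(t)$. Such a field is adapted,
smooth in $z$, and locally Lipschitz in $t$ together with its
$z$-derivatives. The term $(\partial_t\Phi)(t,\ell(t))$ is the derivative
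prescribed by the equation without noise. For example,
$Y:=U^*\nabla u=P^*(\nabla v-iv\nabla\Theta)$ is affine in $\ell$, so
\begin{equation}\label{Y}
 \begin{split}
 Y(t)&=\nabla u_0-i\int_0^tU(s)^*\nabla F(u(s))\dd s+N(t),\\
 N(t)&=-i\sum_j\int_0^tU(s-)^*\bigl(u(s-)\nabla V_j\bigr)\dd\ell_j(s).
 \end{split}
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $0<r\le\delta\le1$, $y\in\R^3$, and $[s,s']\subset[0,T]$ with
$\int_s^{s'}\alpha\le\delta$. There is a random variable $\Xi\ge1$,
independent of $\mathcal F_s$, such that $\E\Xi^2\le C$ and, for
$s\le t\le s'$,
\begin{equation}\label{packet}
 \begin{gathered}
 U(t,s)\gamma_{r,y}=c(t)S(t-s)\gamma_{r,y}+\psi'(t)+e(t),\qquad
 |c(t)|\le1,\qquad\|e(t)\|_2\le\Xi\delta^{4/3},\\
 r\|\psi'(t)\|_2+(r^2+t-s)\|\psi'(t)\|_6\le\Xi\delta^{1/3}(r+t-s).
 \end{gathered}
\end{equation}
For all $r'\le\delta$ and $y'\in\R^3$ it follows that
\begin{align}
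 |\ip{U(t,s)\gamma_{r,y}}{\gamma_{r',y'}}|
 &\le C\Xi\Bigl(\Bigl(\frac{rr'}{t-s}\Bigr)^{8/9}+\delta^{4/3}\Bigr),
 \label{kernel}\\
 |\ip{U(t,s)\gamma_{r,y}}{\gamma_{r',y'}}|
 &\le|\ip{S(t-s)\gamma_{r,y}}{\gamma_{r',y'}}|+C\Xi\delta^{1/3}.
 \label{overlap}
\end{align}
\end{lemma}

\begin{proof}
Translate so that $s=0$ and $y=0$; then $t\le s'\le\delta$. Put
$\gamma=\gamma_{r,0}$, $\zeta=r^2+2it$, $\varrho=|\zeta|/r$ and
$\eps=1/20$.

In case (ii), let $V^\flat=V$. In case (i), choose a left-continuous step
function $h(t)\le1$ comparable to $|\zeta|^{1-\eps}$, and let
$V^\flat=V*\phi_{h(t)}$ and $V^\sharp=V-V^\flat$. By \eqref{uloc} and the
Young and Sobolev--Poincar\'e inequalities,
\begin{equation}\label{flat}
 \|\nabla V^\flat\|_{2,\ul}\le C,\quad
 \|\nabla V^\flat\|_{3,\ul}\le Ch^{-1/2},\quad
 \|V^\sharp\|_{p,\ul}\le Ch^{3/p-1/2}\quad(2\le p\le6).
\end{equation}
In both cases let $\psi$ solve the linear equation with profile
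$V^\flat$ and datum $\gamma$, and put $e=U\gamma-\psi$.

\emph{Distance from the Gaussian.}
Set $\fd=\|(\nabla+x/\zeta)\psi\|_2$. Write $\psi=cS(t)\gamma+\psi'$
with $\psi'\perp S(t)\gamma$, so that $|c|\le1$ and $\|\psi'\|_2\le1$.
Up to a constant phase,
$S(t)\gamma=e^{it|x|^2/|\zeta|^2}\gamma_{\varrho,0}$, and this function
is annihilated by $\nabla+x/\zeta$. For
$f=e^{-it|x|^2/|\zeta|^2}\psi'$ we obtain
\[
 \fd^2=\|(\nabla+\varrho^{-2}x)f\|_2^2
 =\|\nabla f\|_2^2+\varrho^{-4}\|xf\|_2^2-3\varrho^{-2}\|f\|_2^2.
\]
Since $f$ is orthogonal to the ground state of this harmonic oscillator,
$\fd^2\ge2\varrho^{-2}\|f\|_2^2$. Thus
\begin{equation}\label{gap}
 \|\psi'\|_2\le\varrho\fd,\qquad
 \|\nabla f\|_2\le2\fd,\qquad\|\psi'\|_6\le C\fd.
\end{equation}
We have $|\psi|\le\gamma_{\varrho,0}+|f|$. On each unit cube, split $f$
into its mean and a remainder, and estimate the remainder in $L^6$ by
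$\nabla f$. For any function $g$ this gives
\begin{equation}\label{product}
 \|g\psi\|_2\le C\|g\|_{2,\ul}(1+\varrho^{-3/2})+C\|g\|_{3,\ul}\,\fd.
\end{equation}

\emph{The lowering operator.}
Let $U^\flat$ be the flow with profile $V^\flat$, and put
$Z=U^{\flat*}(x+\zeta\nabla)\psi$. Then $\|Z\|_2=|\zeta|\fd$ and
$Z(0)=0$. The operator $x+\zeta\nabla$ commutes with
$i\partial_t+\Delta$. As in \eqref{Y},
\[
 \mathrm dZ=-i\zeta\sum_jU^\flat(t-)^*
             \bigl(\psi(t-)\nabla V_j^\flat\bigr)\dd\ell_j.
\]
We have $|\zeta|\|\psi\nabla V^\flat\|_2\le C(k_0+k_1\|Z\|_2)$ with the
following functions $k_0,k_1$. We define an increasing weight $\mu$ at
the same time:
\[
 \begin{array}{llll}
 \text{(i)}&k_0=|\zeta|+r^{3/2}|\zeta|^{-1/2},&k_1=h^{-1/2},
      &\mu=|\zeta|^{(3-\eps)/2}+r^{3/2-\eps};\\[2pt]
 \text{(ii)}&k_0=r+t,&k_1=1,&\mu=\delta^{1/2}(r+t).
 \end{array}
\]
In case (i) the bound follows from \eqref{flat} and \eqref{product}.
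In case (ii) it follows from \eqref{M}, applied to $\gamma_{\varrho,0}$
and to $f$. In both cases
\[
 \int_0^{s'}(k_0^2\mu^{-2}+k_1^2)\alpha\dd t\le C,\qquad
 \mu\le C\delta^{1/3}(r+t).
\]
For the integral in case (i), use $\int|\zeta|^{-1+\eps}\dd t\le C$ and
$r^{2\eps}\int|\zeta|^{-1}\dd t\le C$.

Let $Z_*(t)=\sup_{t'\le t}\|\int_0^{t'}\mu^{-1}\mathrm dZ\|_2$. Its second
moment is finite because $\nabla V$ is bounded. Integration by parts
gives $\|Z(t)\|_2\le2\mu(t)Z_*(t)$. By \eqref{bdg},
\[
 \E Z_*(t)^2\le C+C\int_0^tk_1^2\alpha\,\E Z_*^2\dd t'.
\]
Hence $\Xi_0=1+2Z_*(s')$ satisfies $\E\Xi_0^2\le C$, and
$|\zeta|\fd\le\Xi_0\mu$. Together with \eqref{gap}, this proves the
bounds on $\psi'$.

\emph{The rough part.}
In case (ii), $e=0$. In case (i), put
$n=1+r^{3/2-\eps}|\zeta|^{-3/2}$. Then $1+\varrho^{-3/2}\le n$ and
$\fd\le C\Xi_0h^{1/2}n$. By \eqref{flat} and \eqref{product},
\[
 \|V^\sharp\psi\|_2\le C\Xi_0hn,\qquad
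 \||V^\sharp|^2\psi\|_2\le C\Xi_0h^{1/2}n.
\]
Now $\|e\|_2=\|U^*\psi-\gamma\|_2$. Without noise $U^*\psi$ is constant,
and an increment $z$ of $\ell$ replaces it by
$U^*e^{iz\cdot V^\sharp}\psi$. The first two $z$-derivatives of this
expression are bounded, for all $z$, by the two norms just estimated.
It\^o's formula gives
\[
 \E\sup_t\|e\|_2^2\le C\int_0^{s'}h^2n^2\dd t
 +C\Bigl(\int_0^{s'}h^{1/2}n\dd t\Bigr)^2
 \le C\delta^{3-6\eps}+C\delta^{3-4\eps}\le C\delta^{8/3}.
\]

Take for $\Xi$ the least constant $\ge1$ in \eqref{packet}. It is a
measurable function of $s$ and of the increments of $\ell$ after $s$.
We have $\|S(t)\gamma\|_6\le Cr/t$ and $\|\gamma_{r',y'}\|_{6/5}=Cr'$.
So the left side of \eqref{kernel} is at most
$\min\{1,C\Xi rr'/t\}+C\Xi\delta^{4/3}$, which proves \eqref{kernel}.
For \eqref{overlap}, use the $L^2$ bound on $\psi'$ if $t\le r$, and the
$L^6$ bound otherwise.
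\end{proof}

Fix $q=19/5$, and define
\[
 \|f\|_\BB=\sup_{r\text{ dyadic},\,y}r^{-2/q}|\ip f{\gamma_{r,y}}|,
 \qquad\mm_r(f)=r^{-1}\sup_y\|\chi_{r,y}f\|_2\le C\|f\|_6.
\]
By definition, $\|e^{s\Delta}\nabla f\|_\infty\le
Cs^{1/q-3/4}\|\nabla f\|_\BB$. Write
$f=e^{r^2\Delta}f-\int_0^{r^2}\Delta e^{s\Delta}f\dd s$. Since $q<4$,
this gives
\begin{equation}\label{agmon}
 \|f\|_\infty\le Cr^{-1/2}\bigl(\mm_r(f)+r^{2/q}\|\nabla f\|_\BB\bigr),
 \qquad
 \|f\|_\infty^4\le C\|\nabla f\|_2^{4-q}\|\nabla f\|_\BB^q,
\end{equation}
the second inequality by optimizing the first in $r$.

\begin{lemma}\label{lem:str}
Let $\sigma$ be a stopping time, and let $f$ be
$\mathcal F_\sigma$-measurable with $\|f\|_2\le1$. Then
\[
 \E\int_{\sigma\wedge T}^T\|U(t)f\|_\BB^q\dd t\le C\,\PP(\sigma<T).
\]
\end{lemma}

\begin{proof}
For dyadic $\lambda\le1$ and $t\ge\sigma$, let $r_\lambda(t)$ be the
least dyadic $r$ with $\sup_y|\ip{U(t)f}{\gamma_{r,y}}|>\lambda$.
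This supremum tends to zero with $r$. Put $r_\lambda(t)=\infty$ if there
is no such $r$ or if $t<\sigma$. For $t\ge\sigma$ we have
$\|U(t)f\|_\BB^q\le2^q\sum_\lambda\lambda^qr_\lambda(t)^{-2}$.
Since $q>15/4$, it suffices to prove
\begin{equation}\label{level}
 \E\int_0^Tr_\lambda(t)^{-2}\dd t\le C\lambda^{-15/4}\PP(\sigma<T).
\end{equation}
Write $r=r_\lambda$ and $\delta=c_0\lambda^{3/2}$, with $c_0$ small.
The times with $r(t)>\delta$ contribute at most
$T\delta^{-2}\PP(\sigma<T)$. Divide $[0,T]$ into at most $C/\delta$
deterministic intervals $I$ with $\int_I\alpha\le\delta$. For one of
them and $r_0>0$, let $\mathcal T=\{t\in I:r_0\le r(t)\le\delta\}$.

For $t\in\mathcal T$ let $y(t)$ be the first point in an enumeration of
$\mathbb Q^3$ such that $g_t=\gamma_{r(t),y(t)}$ satisfies
$|\ip{U(t)f}{g_t}|>\lambda$. Let $\Xi_s$ be the variable of
Lemma~\ref{lem:gauss} for $g_s$, on the part of $I$ after $s$. Put
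\[
 \mathcal I=\int_{\mathcal T}r(s)^{-2}\dd s,\qquad
 \mathcal J=\int_{\mathcal T}\Xi_s^2\,r(s)^{-2}\dd s.
\]
The triple $(\mathbf1_{\mathcal T}(s),r(s),y(s))$ is
$\mathcal F_s$-measurable and takes countably many values. Therefore
$\E\mathcal J\le C\E\mathcal I<\infty$.

For suitable unimodular numbers $c_t$, pairing with $f$ shows that
$\int_{\mathcal T}c_tr(t)^{-2}U(t)^*g_t\dd t$ has norm at least
$\lambda\mathcal I$. Expand the square of this norm. By \eqref{kernel}
and the Hardy--Littlewood--Sobolev inequality in $L^{9/5}(\R)$,
\[
 \lambda^2\mathcal I^2
 \le2\iint_{s<t,\ s,t\in\mathcal T}
      \frac{|\ip{U(t,s)g_s}{g_t}|}{r(s)^2r(t)^2}\dd s\dd t
 \le C(\mathcal I\mathcal J)^{5/9}+C\delta^{4/3}\mathcal I\mathcal J.
\]
So either $\mathcal I\le Cc_0^{4/3}\mathcal J$ or
$\mathcal I\le C\lambda^{-18/13}\mathcal J^{5/13}$. Young's inequality
gives in both cases
\[
 \mathcal I\le Cc_0^{4/3}\mathcal J
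       +C(c_0)\lambda^{-9/4}\mathbf1_{\{\sigma<T\}}.
\]
Take expectations, and fix $c_0$ so small that the first term is
absorbed. Letting $r_0\to0$ and summing over the $C\lambda^{-3/2}$
intervals proves \eqref{level}.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $s_0\le s_1\le T$ be stopping times with $s_1<\tau^*$, and put
$I=[s_0,s_1)$. Suppose that $\|\nabla u\|_2\le K$ on $I$ and that, for a
constant $A\ge1$,
\[
 \int_I\|\nabla F(u)\|_2\dd t\le A,\qquad
 \E\int_I\|u\nabla V\|_2^2\alpha\dd t\le A.
\]
Then $\E\int_I\|\nabla u\|_\BB^q\dd t\le C_KA$. For the linear equation
this holds without the condition on $F$.
\end{lemma}

\begin{proof}
For $k\ge0$, put $\tau_0=s_0$ and
$\tau_{j+1}=s_1\wedge\inf\{t>\tau_j:\|Y(t)-Y(\tau_j)\|_2>2^{-k}\}$.
Let $Y_k=Y(\tau_j)$ on $[\tau_j,\tau_{j+1})$. If $\tau_{j+1}<s_1$, then
\eqref{Y} gives
\[
 1\le2^{k+1}\int_{\tau_j}^{\tau_{j+1}}\|\nabla F(u)\|_2\dd t
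      +4^{k+1}\|N(\tau_{j+1})-N(\tau_j)\|_2^2.
\]
Sum over $j$ and use \eqref{bdg} on each interval. The expected number
of steps of $Y_k$ is at most $CA4^k$. The same is true of $Y_{k+1}-Y_k$,
whose norm is at most $2^{1-k}$. Applying Lemma~\ref{lem:str} to each
step gives
\[
 \E\int_I\|UY_0\|_\BB^q\dd t\le CAK^q,\qquad
 \E\int_I\|U(Y_{k+1}-Y_k)\|_\BB^q\dd t\le CA2^{(2-q)k}.
\]
Since $\nabla u=UY_0+\sum_kU(Y_{k+1}-Y_k)$ in $L^2$ and $q>2$, Minkowski's
inequality finishes the proof.
\end{proof}

\section{Energy bounds and global continuation}\label{sec:energy}

For a measurable weight $0\le W\le|\nabla V|^2$, put
\[
 \mathcal E_W(f)=\int(W*\mathbf1_{B_1})(|f|^2+|\nabla f|^2+|f|^6)\dd x.
\]
By \eqref{U} and \eqref{uloc}, $\mathcal E_W(f)\le CH(f)$.

\begin{lemma}\label{lem:mor}
In case (i), let $0<\rho\le1/2$, and let $\sigma\le T$ be a stopping time
with $\sigma<\tau^*$. Then
\[
 \E\int_0^\sigma\!\!\int W|u|^2\dd x\dd t
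 \le C\rho\,\E\sup_{t<\sigma}\mathcal E_W(u)
     +C\rho^{-3}\E\int_0^\sigma\mathcal E_W(u)\dd t.
\]
\end{lemma}

\begin{proof}
Let $\Psi=(|x|\chi_{\rho,0})*W$ and $W_\rho=W*\mathbf1_{B_{2\rho}}$.
The function $|x|$ is convex, and $-\Delta^2|x|$ is $8\pi$ times the
Dirac mass. Hence
\[
 |\nabla\Psi|\le CW_\rho,\qquad\nabla^2\Psi\ge-C\rho^{-1}W_\rho,\qquad
 -\Delta^2\Psi\ge8\pi W-C\rho^{-3}W_\rho.
\]
The action $\mathcal M=\int\nabla\Psi\cdot
\operatorname{Im}(\overline u\nabla u)$ is affine in $\ell$ for fixed
$v$. The Morawetz identity therefore becomes
\[
 \mathrm d\mathcal M=\int\Bigl(
 2\operatorname{Re}\nabla^2\Psi(\nabla u,\nabla\overline u)
 -\tfrac12\Delta^2\Psi|u|^2+\tfrac23\Delta\Psi|u|^6\Bigr)\dd x\dd t
 -G(t-)\cdot\mathrm d\ell,
\]
where $G_j=\int|u|^2\nabla\Psi\cdot\nabla V_j$. Use
$\|u\|_{L^p(B(y,2\rho))}\le C\rho^{3/p-1/2}\|u\|_{H^1(B(y,1))}$ for
$p=2,4$, and integrate against $W(y)\dd y$. With \eqref{uloc} this gives
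$|\mathcal M|\le C\rho\,\mathcal E_W(u)$ and
$|G|\le C\rho^{1/2}\mathcal E_W(u)$.

Integrate the identity over $[0,\sigma)$. By \eqref{bdg} with $p=1$, the
noise term has first moment at most
\[
 C\,\E\Bigl(\rho\sup_{t<\sigma}\mathcal E_W(u)
            \int_0^\sigma\mathcal E_W(u)\dd t\Bigr)^{1/2}.
\]
The inequality $2\sqrt{xy}\le x+y$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:energy}
We have
\[
 \E\sup_{t<T\wedge\tau^*}H(u)
 +\E\int_0^{T\wedge\tau^*}\|u\nabla V\|_2^2\alpha\dd t\le CH(u_0).
\]
The same bound holds for $U(t,s)f$ on $[s,T]$, with
$\|\cdot\|_{H^1}^2$ in place of $H$.
\end{proposition}

\begin{proof}
As in \cite{LXYZ}, a phase increment changes the energy by exactly two
terms:
\[
 H(e^{-iz\cdot V}f)=H(f)
 +\operatorname{Re}\ip{\nabla f}{-if\nabla(z\cdot V)}
 +\tfrac12\|f\nabla(z\cdot V)\|_2^2.
\]
Let $\sigma$ be the first time at which $H(u)+\int_0^t\|u\|_\infty^4$
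exceeds a given level. Put
\[
 \mathsf h(t)=\E\sup_{s<t\wedge\sigma}H(u(s))<\infty,\qquad
 \mathsf k(t)=\E\int_0^{t\wedge\sigma}\|u\nabla V\|_2^2\alpha\dd s.
\]
Apply It\^o's formula. Estimate the linear term by \eqref{bdg} with
$p=1$, and the quadratic term by compensation. This gives
$\mathsf h\le H(u_0)+C\sqrt{\mathsf h\mathsf k}+C\mathsf k$, and hence
$\mathsf h\le2H(u_0)+C\mathsf k$. By Lemma~\ref{lem:mor} with
$W=|\nabla V|^2$ in case (i), and by \eqref{M} in case (ii),
\[
 \mathsf k(t)\le C\rho\,\mathsf h(t)
       +C\rho^{-3}\int_0^t\mathsf h\alpha\dd s.
\]
Fix $\rho$ small, apply Gronwall's inequality, and let the level tend to
infinity. For the linear equation take $X=H^1$ and omit the sixth-power
terms here and in Lemma~\ref{lem:mor}.
\end{proof}

\begin{proposition}\label{prop:critical}
Uniformly over regular problems with fixed parameters and
$H(u_0)\le H_0$,
\[
 \PP\Bigl(\int_0^{T\wedge\tau^*}\|u\|_\infty^4\dd t>\Lambda\Bigr)
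 \longrightarrow0\qquad(\Lambda\to\infty).
\]
In particular, $\tau^*=\infty$ almost surely.
\end{proposition}

\begin{proof}
Suppose not. There is then $\eps>0$ such that, for each $\Lambda$, the
probability is at least $5\eps$ for some problem. By
Proposition~\ref{prop:energy}, choose $K$ with
$\PP(\sup H(u)>K)\le\eps$ for all problems. Let $J\ge1$. For each $n$
take a problem as above with $\Lambda=nJ$; we usually omit the index
$n$. Constants $c,C$ may now depend on $H_0,K,\eps$, but not on $n$ or
$J$. We shall prove $J\le C$, which is absurd since $J$ is arbitrary.

\emph{Step 1: an interval with little noise.}
Let $\sigma_j$ be the minimum of $T$, the first time at which $H(u)>K$,
and the first time at which $\int_0^t\|u\|_\infty^4\ge jJ$. Then
$\sigma_j<\tau^*$. By Proposition~\ref{prop:energy}, there is a
deterministic $j<n$ such that $I=[s_0,s_1):=[\sigma_j,\sigma_{j+1})$
satisfies
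\[
 \E\int_I(1+\|u\nabla V\|_2^2)\alpha\dd t\le C/n.
\]
Let $\delta$ be dyadic and comparable to $n^{-1/4}$. Use
Lemma~\ref{lem:transfer} with $A=CJ$, estimate \eqref{bdg}, and Markov's
inequality. With probability at least $3\eps-o(1)$,
\begin{equation}\label{good}
 \begin{gathered}
 \int_I\|u\|_\infty^4\dd t=J,\qquad
 \int_I\|\nabla u\|_\BB^q\dd t\le CJ,\qquad\int_I\alpha\dd t\le\delta^3,\\
 \sup_{t\in I}\bigl(\|N(t)-N(s_0)\|_2+|\ell(t)-\ell(s_0)|\bigr)\le\delta.
 \end{gathered}
\end{equation}

\emph{Step 2: bubbles.}
For $\eta>0$, let $r(t)$ be the least dyadic $r\le\delta$ with
$\mm_r(u(t))>2\eta$, or $\delta$ if there is none. Optimizing the first
inequality in \eqref{agmon} over dyadic $r<r(t)$ gives
\[
 \|u(t)\|_\infty^4\le C\eta^4r(t)^{-2}+C\eta^{4-q}\|\nabla u(t)\|_\BB^q.
\]
Fix $\eta$ small, independently of $J$. Then \eqref{good} implies
$\int_Ir(t)^{-2}\dd t\ge cJ$.

By \eqref{localmass} there is $c_*>0$ such that $\mm_r(u)$ varies by at
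most $\eta/2$ on subintervals of $I$ of length $c_*r^2$. The same $c_*$
serves for solutions of \eqref{det} with energy at most $K$.
A \emph{bubble} is a pair $(t,r)$ such that
\[
 r\le\delta\text{ is dyadic},\qquad
 t\in I\cap(s_0+c_*r^2\mathbb N_0),\qquad\mm_r(u(t))>\eta.
\]
There are finitely many, because $u$ is bounded on $I$. If
$\mm_r(u(t))>2\eta$, the last grid point of scale $r$ not after $t$ is a
bubble. Thus $\int_Ir(t)^{-2}\dd t$ is at most $\delta^{-2}|I|$ plus $c_*$
times the number of bubbles. For large $n$, \eqref{good} therefore gives
at least $k_0=\lfloor cJ\rfloor$ bubbles.

Order the bubbles by time and then by scale, and denote the first $k_0$
by $(t_k,r_k)$. Let $y_k$ be the first rational point with
$\|\chi_{r_k,y_k}u(t_k)\|_2>\eta r_k$. Each $t_k$ is a stopping time,
set to infinity if the bubble does not exist, and $r_k,y_k$ are
$\mathcal F_{t_k}$-measurable. For $k\le k_0$, $x\in\mathbb Q^3$ and
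$R\in\mathbb N$, put $g_{k,x}=\gamma_{r_k,y_k+r_kx}$ and consider
\begin{equation}\label{tight}
 \Xi_{k,x},\qquad r_k\sup_{t_k\le t\le T}\|U(t,t_k)g_{k,x}\|_{H^1},\qquad
 r_k^{-1}\sup_{t_k\le t\le T\wedge(t_k+Rr_k^2)}|\ell(t)-\ell(t_k)|.
\end{equation}
Here $\Xi_{k,x}$ comes from Lemma~\ref{lem:gauss} for $g_{k,x}$, on the
longest admissible interval starting at $t_k$. The third variable is
used only in case (i). Condition on $\mathcal F_{t_k}$ and use the strong
Markov property of $L$. By Lemma~\ref{lem:gauss},
Proposition~\ref{prop:energy} and \eqref{bdg}, each of these countably
many variables has second moment bounded in $n$. Outside an event of
probability $\eps$, each of them is thus at most a constant that depends
on its indices but not on $n$.

For every large $n$, fix a sample point at which these bounds and
\eqref{good} hold. The rest of the proof is deterministic. After passing
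to a subsequence, each triple
\[
 \bigl(\log(r_l/r_k),\ (t_l-t_k)/r_k^2,\ (y_l-y_k)/r_k\bigr)
\]
either converges or tends to infinity. Convergence defines an
equivalence relation on $\{1,\dots,k_0\}$. It remains to bound the size
of each class and the number of classes.

\emph{Step 3: the size of a class.}
Let $k$ be the first index of a class, and write $r=r_k$, $y=y_k$. We may
assume $\tau_n:=(s_1-t_k)/r^2\to\tau\in[0,\infty]$. For $0\le t<\tau_n$
set
\[
 \Theta_n=V(y+rx)\cdot\bigl(\ell(t_k+r^2t)-\ell(t_k)\bigr),\qquad
 w_n=e^{i\Theta_n}r^{1/2}u(t_k+r^2t,y+rx),
\]
and $p_n=(\nabla-i\nabla\Theta_n)w_n$. The gradient of $V(y+r\,\cdot)$ has
$L^2(B_R)$ norm at most $C_Rr^{-1/2}$ in case (i), and at most $C_R$ in
case (ii). By \eqref{tight} and \eqref{good}, respectively,
$\nabla\Theta_n\to0$ in $L^2(B_R)$, uniformly for $t<\tau_n\wedge R$.

The functions $w_n$ are bounded in $L^\infty L^6\cap L^4L^\infty$, the
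$p_n$ are bounded in $L^\infty L^2$, and
\[
 \nabla w_n=p_n+iw_n\nabla\Theta_n,\qquad
 \partial_tw_n=i\operatorname{div}p_n+\nabla\Theta_n\cdot p_n-iF(w_n).
\]
So $w_n$ is locally bounded in $W^{1,3/2}$ and equicontinuous in time as
a distribution. Extend it continuously by a constant in time after
$\tau_n$. By the Rellich and Arzel\`a--Ascoli theorems, a subsequence
converges in $C([0,R];L^2(B_R))$ for all $R$. Up to time $\tau$ the limit
solves \eqref{det}, lies in $L^4L^\infty$, and has energy at most $K$.
By Lemma~\ref{lem:diff} it agrees there with a solution $w$ from
Lemma~\ref{lem:ckstt}.

Each bubble in the class gives a limiting pair $(t',r')$ with
$\mm_{r'}(w(t'))\ge\eta$. Then $\mm_{r'}(w(t))\ge\eta/2$ on
$[t',t'+c_*r'^2)$. For such $t$, some ball of radius $2r'$ carries mass at
least $\eta^2r'^2/8$. The parts of this ball where $r'^{1/2}|w|<\theta$
and where $r'^{1/2}|w|>\theta^{-1}$ carry at most $C\theta^2r'^2$ and
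$C\theta^4r'^2$; the second bound uses the $L^6$ norm. For a small fixed
$\theta$ it follows that
\[
 \int_{t'}^{t'+c_*r'^2}\!\!\int|w|^{10}
 \mathbf1_{\{\theta\le r'^{1/2}|w|\le\theta^{-1}\}}\dd x\dd t\ge c.
\]
Distinct bubbles of the same scale have disjoint time intervals, and the
scales $r'$ are dyadic. These regions therefore have bounded overlap.
By the $L^{10}$ bound on $w$, the class has at most $C$ elements.

\emph{Step 4: the number of classes.}
Keep the notation of Step~3, and put
\[
 \Gamma=\nabla w(0)-i\int_0^\tau S(-t)\nabla F(w)\dd t
       =\lim_{t\to\tau}S(-t)\nabla w(t).
\]
Since $\|w(0)\|_6\ge c\eta$, conservation of energy gives
$\|\Gamma\|_2\ge2c_1$, with $c_1>0$ independent of $J$. The functions
$\gamma_{1,x}$, $x\in\mathbb Q^3$, span a dense subspace of $L^2$. Choose
a finite $\mathbb C^3$-valued combination $g$ of them with $\|g\|_2=1$
and $|\ip\Gamma g|\ge c_1$. Let $g_n=r^{-3/2}g((\cdot-y)/r)$ and
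$e_k=U(t_k)^*g_n$. By \eqref{Y} and \eqref{good},
\begin{equation}\label{record}
 \ip{Y(s_1-)}{e_k}=\ip{\nabla u(t_k)}{g_n}
 -i\int_{t_k}^{s_1}\ip{\nabla F(u)}{U(t,t_k)g_n}\dd t+O(\delta).
\end{equation}
We claim that this converges to $\ip\Gamma g$.

The first term tends to $\ip{\nabla w(0)}g$. By \eqref{quintic},
$\nabla F(u)$ is bounded in $L^1(I;L^2)\cap L^2(I;L^{6/5})$. On
$[t_k+Rr^2,s_1)$, estimate \eqref{packet} splits $U(t,t_k)g_n$ into a part
of size $O(R^{-1/2}+\delta^{1/3})$ in $L^2L^6$ and a part of size
$O(\delta^{4/3})$ in $L^\infty L^2$. This range of times is thus
negligible as $n\to\infty$ and then $R\to\infty$.

On the remaining range, rescale and multiply both factors by
$e^{i\Theta_n}$. The first factor becomes $F'(w_n)p_n$. Since $w_n$ is
bounded in $L^{10}_{t,x}$, $F'(w_n)$ converges locally in $L^2_{t,x}$.
Hence $\mathbf1_{[0,\tau_n)}F'(w_n)p_n$ converges weakly to
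$\mathbf1_{[0,\tau)}\nabla F(w)$ in $L^2(0,R;L^{6/5})$. It is also bounded
in $L^1L^2$. The second factor, $G_n$, solves the linear version of the
equation for $w_n$, and $(\nabla-i\nabla\Theta_n)G_n$ is bounded in $L^2$
by \eqref{tight}. The compactness argument of Step~3 gives
$G_n-S(t)g\to0$ in $L^2_\loc$, uniformly for $t<\tau_n\wedge R$. Both
functions have norm one, so the convergence holds in $L^2$. This proves
the claim.

Next, with $\varsigma=r^2+r'^2+2it$, a Gaussian integral gives
\[
 |\ip{S(t)\gamma_{r,y}}{\gamma_{r',y'}}|
 =\Bigl(\frac{2rr'}{|\varsigma|}\Bigr)^{3/2}
 \exp\Bigl(-|y-y'|^2\operatorname{Re}\frac1{2\varsigma}\Bigr).
\]
This tends to zero along inequivalent bubbles. By \eqref{overlap},
$\ip{e_k}{e_l}\to0$ for the first indices $k,l$ of distinct classes.
Since $\|Y(s_1-)\|_2^2\le2K$, Bessel's inequality and the claim bound the
number of classes by $2K/c_1^2$. Therefore $k_0\le C$, and so $J\le C$.
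\end{proof}

\section{Rough profiles and finite-activity approximation}\label{sec:limit}

Now let $V$ be any profile allowed by Assumption~\ref{ass}, and let
$u_0\in X$.

\begin{proposition}\label{prop:limit}
Let $V^n=V*\phi_{h_n}$ with $h_n\to0$, let $0\le\eps_n\to0$, and let
$u_0^n\to u_0$ in $X$ be Schwartz functions. The regular solutions $u^n$
with profile $V^n$, noise $L^{\eps_n}$ and datum $u_0^n$ converge in
probability in $\mathcal X_T$. The limit is an adapted solution with
c\`adl\`ag paths in $X$. It satisfies \eqref{Y} with $\nabla u=UY$, and
the bounds of Propositions~\ref{prop:energy} and~\ref{prop:critical}.
\end{proposition}

\begin{proof}
Because solutions are unique, we may pass to subsequences. A superscript
$n$ refers to the $n$th problem. By \eqref{bdg}, $\ell^n\to\ell$ uniformly
in probability. By Section~\ref{sec:energy} and
Lemma~\ref{lem:transfer}, the norms $\|u^n\|_{\mathcal X_T}$ and
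$\|\nabla u^n\|_{L^q\BB}$ are bounded in probability.

\emph{The weak limit.}
Apply \eqref{diff} to two indices with $\xi=\chi_{R,0}$. Let the indices
and then $R$ tend to infinity. This shows that $v^n$ converges in
probability in $C([0,T];L^2_\loc)$. Thus $u^n\to u$ in $L^2_\loc$,
uniformly in time, for an adapted $u$; we may take the convergence to be
almost sure. By Fatou's lemma, $u$ inherits the stated bounds, and
$\nabla u\in L^q\BB$.

Almost every path has a subsequence bounded in $\mathcal X_T$. Along it,
$\nabla u^n$ and $F(u^n)$ converge weakly in $L^2$ and $L^{6/5}$, while
$e^{-i\Theta^n}\varphi$ converges in $H^1$. So $u$ satisfies \eqref{weak}.
If $X=H^1$, mass conservation and \eqref{localmass} make the mass outside
large balls uniformly small. The convergence is then uniform in $L^2$,
in probability.

\emph{The linear flow.}
For Schwartz $f$, the linear solutions $U^nf$ are bounded in probability
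in $L^\infty H^1\cap L^4L^\infty$, by Proposition~\ref{prop:energy},
Lemma~\ref{lem:transfer} and \eqref{agmon}. The preceding argument applies
to them. By density and a diagonal argument, we may assume that almost
surely $U^n(t)f\to U(t)f$ uniformly in $t$ for all $f\in L^2$. The
operators $U(t)$ are isometries, strongly c\`adl\`ag in $t$.

Fix $t$. The map $f\mapsto\overline{U^n(t)^*\overline f}$ is the propagator
at time $t$ for the reversed signal $s\mapsto\ell^n(t)-\ell^n((t-s)-)$.
This signal is the integral of $a(t-\cdot)$ against the reversed L\'evy
process, so the same estimates apply to it. Hence $U^n(t)^*f$ also
converges in probability in $L^2$. Its limit is $U(t)^*f$, so $U(t)$ is
almost surely unitary. It follows that almost surely
$U^n(t)^*\to U(t)^*$ strongly for almost every $t$.

\emph{Regularity of the paths.}
Define $Y$ by the right-hand side of \eqref{Y}. It is c\`adl\`ag in $L^2$.
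The sequences $\nabla u^n$, $\nabla F(u^n)$ and $u^n\nabla V^n$ are bounded
in probability in $L^\infty L^2$, $L^1L^2$ and $L^2(\alpha\dd t;L^2)$,
respectively. Tested against a function in $C_c^\infty$, they converge
uniformly in time, in probability, to the corresponding expressions in
$u$. For $f\in L^2$, the path $Uf$ is a uniform limit of step functions
with values in $C_c^\infty$. Their pairings with $U^nf$ therefore converge
in probability in $L^\infty$, $L^1$ and $L^2(\alpha\dd t)$.

Pair \eqref{Y} for $u^n$ with $f$ and pass to the limit, using \eqref{bdg}
after stopping. We obtain $U(t)^*\nabla u(t)=Y(t)$. Thus
$\nabla u(t)=U(t)Y(t)$ for rational $t$, and for all $t$ by right
continuity in distributions. In particular $u$ is c\`adl\`ag in $X$, and
its range on $[0,T]$ is relatively compact.

\emph{Strong convergence.}
Let $\sigma_n$ be the minimum of $T$ and the first time at which
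\[
 H(u^n)+H(u)+\int_0^t(\|u^n\|_\infty^4+\|u\|_\infty^4)\dd s>K.
\]
Put $D_n(t)=\sup_{s<t\wedge\sigma_n}\|u^n(s)-u(s)\|_X\le C_K$ and
$R_n=u^n\nabla V^n-u\nabla V$. We have
\[
 \nabla u^n-\nabla u=U^n(Y^n-Y)+(U^n-U)Y,
\]
and the last term tends to zero uniformly. Subtract the identities
\eqref{Y}. The terms in which $U^{n*}-U^*$ or $\ell^n-\ell$ acts on an
expression in $u$ tend to zero uniformly in probability, by dominated
convergence and \eqref{bdg}. Also $(F'(u^n)-F'(u))\nabla u\to0$ in
$L^1L^2$ in probability. To see this, approximate $\nabla u$ uniformly by
step functions with values in $C_c^\infty$, and note that the first factor
is bounded in $L^1L^\infty$ and tends to zero locally in $L^2_{t,x}$.

The remaining nonlinear term has norm at most
$5\|u^n\|_\infty^4\|\nabla(u^n-u)\|_2$. The pathwise Gronwall inequality
gives
\[
 D_n(t)\le C_K\sup_{s\le t\wedge\sigma_n}
 \Bigl\|\int_0^s(U^{n*}R_n)(s'-)\cdot\mathrm d\ell^n(s')\Bigr\|_2+o(1),
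\]
where $o(1)\to0$ in probability. Since $D_n$ is bounded,
\begin{equation}\label{defect}
 \mathsf d(t):=\limsup_n\E D_n(t)^2
 \le C_K\limsup_n\E\int_0^{t\wedge\sigma_n}\|R_n\|_2^2\alpha\dd s.
\end{equation}

In case (ii), $\|R_n\|_2\le b\|u^n-u\|_X+\|u\nabla(V^n-V)\|_2$. The last
term tends to zero by \eqref{M} and the density of $C_c^\infty$ in $X$.
Thus $\mathsf d(t)\le C_K\int_0^t\mathsf d\,\alpha$.

In case (i), the contribution of $B_R$ to \eqref{defect} tends to zero.
Indeed, $u^n$ is bounded in $L^4L^\infty$ before $\sigma_n$ and converges
in $L^2(B_R)$, while $\nabla V^n$ converges in $L^2(B_R)$; one splits
according to the size of $|\nabla V|$. Outside $B_R$ apply
Lemma~\ref{lem:mor} to $u^n$, with
$W=|\nabla V^n|^2\mathbf1_{\{|x|>R\}}$. For large $n$ and before $\sigma_n$,
\[
 \mathcal E_W(u^n)\le C_K\|u^n-u\|_X^2
 +C\int_{|x|>R-1}(|\nabla V|^2*\mathbf1_{B_2})
       (|u|^2+|\nabla u|^2+|u|^6)\dd x.
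\]
The last term is at most $C_K$. By compactness of the range of $u$, it
tends to zero uniformly in time as $R\to\infty$. The contribution of
$u\nabla V$ outside $B_R$ also vanishes in this limit. We obtain
$\mathsf d(t)\le C_K\rho\,\mathsf d(t)+C_K\rho^{-3}\int_0^t\mathsf d$,
and we fix $\rho$ small.

In both cases Gronwall's inequality gives $\mathsf d=0$. The probability
of $\sigma_n<T$ is uniformly small for large $K$, and there is almost
surely no jump at $T$. So $u^n\to u$ uniformly in $X$, in probability.
Convergence in $L^4L^\infty$ follows from \eqref{agmon} and the bounds in
$L^q\BB$.
\end{proof}

\begin{proof}[Completion of Theorem~\ref{thm:global}]
Uniqueness and mass conservation were proved in Lemma~\ref{lem:diff}.
Suppose first that $\E|L(1)|^2<\infty$. Proposition~\ref{prop:limit} gives
existence and \eqref{main:energy}. Apply it also to each $u_n$ in the
theorem. It gives a regular solution $\widetilde u_n$ with noise
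$L^{\eps_n}$, mollification length at most $1/n$, datum within $1/n$ of
$u_{0,n}$, and $\PP(\|u_n-\widetilde u_n\|_{\mathcal X_T}>1/n)\le1/n$.
The same proposition shows that $\widetilde u_n\to u$. Hence $u_n\to u$.

For general $L$, delete the jumps larger than $R$. The resulting process
has finite variance, and it agrees with $L$ before the first such jump.
The times of these first jumps tend to infinity with $R$. By uniqueness
the solutions are consistent, and they define a global solution.
Convergence in probability is inherited from the truncated processes.
\end{proof}

\section{Necessity of the profile conditions}\label{sec:necessary}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}\textup{(a)}]
Let $w^f$ be the solution of \eqref{det} with datum $f$. The time and size
of the first jump have a positive joint density. If the conclusion fails,
then
\begin{equation}\label{survive}
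 e^{-iz\cdot V}w^f(t)\in X
 \quad\text{for every $f\in X$ and almost every $(t,z)$}.
\end{equation}
We deduce that $V\in H^1_\loc$ and that \eqref{U} holds.

Take $f=\chi_{R+1,0}$. For small $t$, the function $w^f(t)$ is smooth and
bounded away from zero on $B_{R+1}$. So $e^{-iz\cdot V}\in H^1(B_{R+1})$
for almost every $z$. The function
\[
 z\longmapsto\sup_{0<|h|<1}|h|^{-1}
       \|e^{-iz\cdot(V(\cdot+h)-V)}-1\|_{L^2(B_R)}
\]
is measurable, even, subadditive and finite almost everywhere. By the
Steinhaus theorem it is bounded near zero. Averaging in $z$ gives
$\|\min\{1,|V(\cdot+h)-V|\}\|_{L^2(B_R)}\le C|h|$. Every bounded truncation
of $V_j$ therefore lies in $H^1(B_R)$. Its difference quotients converge
almost everywhere along a sequence, so Fatou's lemma bounds its gradient
in $L^2(B_R)$ independently of the truncation level. Poincar\'e's
inequality gives $V\in H^1(B_R)$. Now \eqref{survive} and the product rule
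imply
\begin{equation}\label{survive2}
 w^f(t)\nabla V\in L^2\quad\text{for every $f\in X$ and almost every $t$}.
\end{equation}

Suppose that \eqref{uloc} fails. Since $H^2$ is an algebra, there is
$t_0>0$ such that
\[
 \|w^f(t)-w^g(t)-S(t)(f-g)\|_{H^2}\le Ct\|f-g\|_{H^2}
\]
for $t\le t_0$ and $f,g$ in the unit ball of $H^2$. Decrease $t_0$ so that
$|w^f-w^g|\ge c/2$ on $[0,t_0]\times B(y,1)$ whenever $f-g=c\chi_{1,y}$
with $c>0$. Fix a small $\theta>0$. Starting from $f_0=0$, define
$f_k=f_{k-1}+\theta^k\chi_{1,y_k}$, where $y_k$ is chosen so that
\[
 \theta^k\|\nabla V\|_{L^2(B(y_k,1))}\ge k,\qquad
 |w^{f_{k-1}}|\le\theta^k/8\ \text{ on }[0,t_0]\times B(y_k,1).
\]
This is possible because $w^{f_{k-1}}$ tends to zero at spatial infinity,
uniformly for $t\le t_0$. Let $f=\lim f_k$. For small $\theta$ we have
$|w^f-w^{f_k}|\le C\theta^{k+1}\le\theta^k/8$. Hence $|w^f|\ge\theta^k/4$
on $[0,t_0]\times B(y_k,1)$ for all $k$, contrary to \eqref{survive2}.
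This proves \eqref{uloc} and settles the case $X=H^1$.

Let $X=\dot H^1$. By \eqref{uloc}, $\|g\nabla V\|_2\le C\|g\|_{H^2}$. Take
$f\in\dot H^1$ with compact Fourier support. Then $f\in W^{2,\infty}$, and
$\Delta f$ and $F(f)$ lie in $H^2$. A contraction argument and uniqueness
give $w^f(t)-f\in H^2$ for small $t$. By \eqref{survive2},
$f\nabla V\in L^2$. Since $f(\cdot+y)-f$ is bounded in $H^2$ for
$|y|\le1$, the left side of \eqref{U} is finite. By \eqref{uloc} it is
also finite for $f\in L^2$, and hence for all $f\in\dot H^1$. The closed
graph theorem gives \eqref{U}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}\textup{(b)}]
By the closed graph theorem there are $u_0\in X$ and $j$ with
$u_0\nabla V_j\notin L^2$. Then $\nabla(e^{-izV_j}u_0)\notin L^2$ for every
real $z\ne0$. By compactness, for each $k\ge1$ there is a finite set
$\Phi_k$ of $L^2$-normalized vector fields in $C_c^\infty$ such that
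\[
 \max_{\varphi\in\Phi_k}|\ip{e^{-izV_j}u_0}{\operatorname{div}\varphi}|>k
 \qquad(4^{-k}\le|z|\le1).
\]
Let $L_j$ be a standard Brownian motion, and let the other components
vanish. Suppose $u$ is a solution with $|\ell|\le1$ on $[0,t]$. By
mollification we may test \eqref{weak} with
$e^{i\Theta(t)}\operatorname{div}\varphi$. This gives
\[
 |\ip{u(t)-e^{-i\Theta(t)}u_0}{\operatorname{div}\varphi}|
 \le C_\varphi t\sup_{s\le t}\bigl(\|\nabla u\|_2+\|\nabla u\|_2^5\bigr),
\]
where $C_\varphi$ does not depend on $a$. Choose $t_k$ strictly decreasing
to zero with $C_\varphi t_k\le1$ for $\varphi\in\Phi_k$. Then choose
$a\in L^2(0,\infty)$ with $\int_0^{t_k}a^2=4^{-k}$. We have
$\PP(|\ell(t_k)|<4^{-k})\le2^{-k}$. Almost surely, therefore,
$|\ell(t_k)|\ge4^{-k}$ and $\sup_{s\le t_k}|\ell(s)|\le1$ for all large
$k$. On such a path any solution satisfies
$\|\nabla u(t_k)\|_2\ge k-O(1)$, which contradicts its boundedness in $X$.
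\end{proof}

\section{Scattering in the homogeneous energy space}\label{sec:scatter}

\begin{proof}[Proof of Theorem~\ref{thm:scatter}]
For $\lambda>0$, the function $\lambda^{1/2}u(\lambda^2t,\lambda x)$ is the
solution with profile $V(\lambda\,\cdot)$, coefficient
$\lambda a(\lambda^2\cdot)$ and noise $\lambda^{-1}L(\lambda^2\cdot)$.
This change preserves $b$, $\|a\|_{L^2}$ and $E(u_0)$. Since $L$ is
centered, it also preserves $\E|L(1)|^2$. The bounds of
Propositions~\ref{prop:energy} and~\ref{prop:critical} with $T=1$ are thus
uniform in $\lambda$. Scaling back and letting $\lambda\to\infty$ gives
\[
 \E\sup_{t\ge0}E(u(t))<\infty,\qquad
 \int_0^\infty\|u\|_\infty^4\dd t<\infty\quad\text{almost surely}.
\]
By \eqref{quintic}, $\nabla F(u)\in L^1(0,\infty;L^2)$. By \eqref{M}, the
process $N$ in \eqref{Y} is a martingale bounded in $L^2(\Omega;L^2)$.
Hence $Y(t)$ has an almost sure limit $Y_+$, and
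$\|\nabla u(t)-U(t)Y_+\|_2=\|Y(t)-Y_+\|_2\to0$.

If $V$ is bounded, then \eqref{M} and the product rule give, for all
$z\in\R^m$,
\[
 \|(e^{-iz\cdot V}-1)f\|_{\dot H^1}\le C|z|\|f\|_{\dot H^1},\qquad
 \|(e^{-iz\cdot V}-1+iz\cdot V)f\|_{\dot H^1}\le C|z|^2\|f\|_{\dot H^1}.
\]
Each $V_j$ also multiplies $\dot H^1$ into itself. Compensating the jumps
in \eqref{ito}, we obtain
\[
 S(-t)u(t)=u_0-i\int_0^tS(-s)F(u)\dd s+\mathcal N(t)+\int_0^t\mathcal D\dd s.
\]
Here $\|\mathcal D\|_{\dot H^1}\le Ca^2\|u\|_{\dot H^1}$, and $\mathcal N$
is an $\dot H^1$-valued martingale with
\[
 \E\|\mathcal N(t)\|_{\dot H^1}^2
 \le C\,\E\int_0^ta^2\|u\|_{\dot H^1}^2\dd s\le C.
\]
Every term converges almost surely in $\dot H^1$, and the limit is $u_+$.
\end{proof}

\end{document}
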